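\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{natbib}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Filling Positions With a Common Lottery:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A designer fills positions of different qualities without using money, and agents turn down offers below their private outside options.
Let $F$ be the distribution of these outside options.
Honarvar, Krysta, and Tang (2026) show that if $1/F$ is convex, then any quantities filled by a menu of lotteries can also be filled by one lottery offered to everyone.
Their proofs specify multipliers on the incentive constraints and verify them coefficient by coefficient.
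I give a proof that needs no such calculation.
It uses two facts about each type's share of the agents willing to accept a position: the shares sum to one, and a type's share can bend downward only at his own outside option.
The same argument covers unevenly spaced qualities.
\end{abstract}

\section{Introduction}

Suppose an employer must staff good and bad positions at the same wage.
Each applicant privately knows what he could get elsewhere, and refuses anything worse.
The employer cares about how many people end up in each position.
She could draw every applicant's offer from the same distribution, a \emph{common lottery}.
She could also let applicants choose from a menu, hoping that those with poor alternatives will prefer a likely bad position to an unlikely good one.

The main theorem of Honarvar, Krysta, and Tang (\citeyear{hkt}), henceforth HKT, says that the menu gains her nothing when $1/F$ is convex, where $F$ is the distribution function of outside options.
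To replace a menu, they average its offer probabilities for each position over the agents who would accept that position.
Offering these averages to everyone fills the same quantities.
The difficulty is to show that the averages add up to at most one.
HKT do so by writing down two families of multipliers and checking that the resulting combination of incentive constraints has the right coefficient on every allocation probability.

This note gives a shorter proof of the full theorem.
I keep HKT's averaging step and study the weights in the average.
The weight on a type is his share of the agents willing to accept a position of quality $x$.
Like any function of $x$ on a finite grid, this share is a constant plus a linear combination of the functions $(x-\theta)^+=\max\{x-\theta,0\}$, and the coefficients are its changes of slope, or \emph{kinks}.
But $(x-\theta)^+$ is exactly the gain from an offer $x$ to an agent with outside option $\theta$, so the incentive constraints bound the expansion term by term.
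The bounds point the right way because a type's share can have a negative kink only at his own outside option, where the bound is an equality.
They then cancel, because the shares add up to a constant and a constant has no kinks.

Section~\ref{sec:lit} compares this argument with earlier ones.
Section~\ref{sec:model} sets out the model, and Section~\ref{sec:results} states the theorem and illustrates the idea.
Section~\ref{sec:skills} records an extension, and Section~\ref{sec:conclusion} concludes.
The complete proof is in Appendix~\ref{app:main}.

\subsection{Related Literature}\label{sec:lit}

The problem belongs to the study of assignment without money that starts from \citet{hz}.
\citet{cm} consider agents who agree on the ranking of positions and may opt out.
The model, the theorem, and the reduction to inequality \eqref{eq:key} below are all due to HKT.\footnote{Their arXiv record also appears under the title \emph{Vertical Assignment with Outside Options}. I have seen only the text dated February 10, 2026, and all numbering and comparisons refer to it.}

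The only earlier proofs I know are theirs.
The direct proof (their Appendix A.2) substitutes formulas for the multipliers into a four-term expression, evaluates a telescoping sum, and simplifies, with a separate calculation for the lowest type.
The duality proof (their Appendix A.3) adds a monotonicity result and an auxiliary minimization problem, and then uses the same calculations.
Unevenly spaced qualities require a further set of multipliers and a further verification (their Appendix D.1).
The proof here replaces all three arguments, and never evaluates a coefficient.
Section~\ref{sec:decomposition} shows that evaluating the kinks afterward recovers HKT's multipliers.

The expansion in the functions $(x-\theta)^+$ is classical.
It underlies the majorization inequality of \citet{hlp} and the comparison of risks in \citet{rs}, and in finance it is the spanning of payoffs by call options \citep{ross}.
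\citet{csw} use a related representation to connect outside options with risk attitudes.
Grouping weighted incentive constraints by the allocation they involve gives the virtual utilities of \citet[Chapter 10]{myerson}.
My argument runs that construction backward, from the functions to the weights.
What I add is the application to type shares, whose shape and constant sum do all the work.
The proof relies on no result from these papers.

\section{Model}\label{sec:model}

\subsection{Framework}

Qualities and outside options lie in the same finite set $X=\Theta=\{x_0<\dots<x_{N-1}\}\subset\mathbb{R}$, with $N\geq2$.
I write $\theta_i$ for $x_i$ when it is an outside option.
HKT's baseline is the case $x_k=k/(N-1)$.
There is a mass $D>0$ of agents, of whom a fraction $f(\theta_j)>0$ have outside option $\theta_j$.
An agent of type $\theta$ accepts an offer $x$ when $x\geq\theta$, and so gains $(x-\theta)^+$ from it.
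The fraction of agents willing to accept $x_k$ is $F(x_k)=\sum_{j\leq k}f(\theta_j)$.

Position $x_k$ has capacity $g(x_k)\geq0$.
If $s_k$ is the mass of agents who accept it, the designer receives $V(\mathbf{s})$, where $V:\mathbb{R}^N_+\to\mathbb{R}$ is any upper semicontinuous function.

\subsection{Direct Mechanisms}

A direct mechanism offers $x_k$ with probability $a(x_k;\theta_j)\geq0$ to an agent who reports $\theta_j$.
Define
\begin{gather*}
s_k(a)=D\sum_{j\leq k}f(\theta_j)\,a(x_k;\theta_j),
\qquad
P(\theta_j)=\sum_k a(x_k;\theta_j),\\
U_{i,j}=\sum_k (x_k-\theta_i)^+\,a(x_k;\theta_j).
\end{gather*}
Thus $U_{i,j}$ is the expected gain of type $\theta_i$ when he reports $\theta_j$ and refuses unacceptable offers.
The mechanism is \emph{feasible} if, for all $i,j,k$,
\begin{align}
U_{i,j}&\leq U_{i,i}, \tag{IC}\\
s_k(a)&\leq g(x_k), \tag{Position-Feasibility}\\
P(\theta_j)&\leq1, \tag{Agent-Feasibility}\\
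a(x_k;\theta_j)&=0\quad\text{if }k<j. \tag{Ex-Post IR}
\end{align}
It is \emph{optimal} if it maximizes $V(\mathbf{s}(a))$ among feasible mechanisms.

\subsection{Common Lotteries}\label{sec:common}

\begin{definition}
Let $c_0,\dots,c_{N-1}\geq0$ satisfy $\sum_k c_k\leq1$.
The \emph{common lottery} with these offer probabilities is the mechanism $\tilde a$ with $\tilde a(x_k;\theta_j)=c_k$ for $k\geq j$ and $\tilde a(x_k;\theta_j)=0$ for $k<j$.
\end{definition}

A common lottery satisfies agent feasibility and ex-post IR by construction.
It satisfies (IC) because a misreport can only delete terms from the truthful gain $\sum_k(x_k-\theta_i)^+c_k$.
It is therefore feasible exactly when the quantities it fills,
\[
s_k(\tilde a)=D\,F(x_k)\,c_k,
\]
are within capacity.

\section{Results}\label{sec:results}

\subsection{Optimality of Common Lotteries}

A function on $X$ is \emph{convex} if its slopes between consecutive points are nondecreasing.
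This is equivalent to requiring the usual convexity inequality at all triples of points in $X$, as HKT do.

\begin{theorem}[Honarvar, Krysta, and Tang]\label{thm:main}
Let $1/F$ be convex.
Then every feasible mechanism $a$ can be replaced by a feasible common lottery $\tilde a$ with $\mathbf{s}(\tilde a)=\mathbf{s}(a)$.
Consequently, for every $V$ and $D$, some common lottery is optimal.
\end{theorem}

On an evenly spaced grid this is HKT's Theorem 1.
On a general grid it is their Proposition 6, with $x_k$ read as the utility of the $k$th position.

To fill the same quantities as $a$, the lottery must offer $x_k$ with probability
\begin{equation}\label{eq:shares}
c_k=\sum_j w_j(x_k)\,a(x_k;\theta_j),
\qquad\text{where}\qquad
w_j(x)=
\begin{cases}
f(\theta_j)/F(x), & x\geq\theta_j,\\
0, & x<\theta_j.
\end{cases}
\end{equation}
I call $w_j$ the \emph{share} of type $\theta_j$.
The theorem comes down to the inequality
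\begin{equation}\label{eq:key}
\sum_k c_k\leq P(\theta_0).
\end{equation}

Figure~\ref{fig:shares} shows the two facts behind \eqref{eq:key}.
Let $\lambda_{i,j}$ be the change in the slope of $w_j$ at $\theta_i$.
First, the shares sum to one, so their kinks at any point sum to zero.
Second, $w_j$ stays at zero until it climbs to its peak at $\theta_j$, and then descends along a multiple of the convex function $1/F$.
Its only negative kink is thus at the peak.
Expanding the shares by their kinks turns $\sum_k c_k$ into $P(\theta_0)+\sum_{i,j}\lambda_{i,j}U_{i,j}$.
By the second fact and (IC), replacing each $U_{i,j}$ with $U_{i,i}$ can only raise the double sum.
By the first fact, the double sum is then zero.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=0.8cm,y=2.2cm,font=\small]
\foreach \idx/\ya/\yb/\yc in {0/1/0.5/0.3333,1/0/0.5/0.3333,2/0/0/0.3333,3/0/0/0}{
  \begin{scope}[shift={({4.4*\idx},0)}]
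    \draw[gray] (0,1.05) -- (0,0) -- (3.3,0);
    \draw[very thick] (0,\ya) -- (1,\yb) -- (2,\yc) -- (3,0.25);
    \foreach \pt in {0,1,2,3}{\node[below] at (\pt,0) {$x_{\pt}$};}
    \node at (2,0.85) {$w_{\idx}$};
  \end{scope}
}
\end{tikzpicture}

\medskip
\renewcommand{\arraystretch}{1.15}
$\begin{array}{c|cccc|ccc}
j & w_j(x_0) & w_j(x_1) & w_j(x_2) & w_j(x_3) & \lambda_{0,j} & \lambda_{1,j} & \lambda_{2,j}\\ \hline
0 & 1 & 1/2 & 1/3 & 1/4 & -1/2 & 1/3 & 1/12\\
1 & 0 & 1/2 & 1/3 & 1/4 & 1/2 & -2/3 & 1/12\\
2 & 0 & 0 & 1/3 & 1/4 & 0 & 1/3 & -5/12\\
3 & 0 & 0 & 0 & 1/4 & 0 & 0 & 1/4\\ \hline
\text{sum} & 1 & 1 & 1 & 1 & 0 & 0 & 0
\end{array}$
\caption{Shares and their kinks for four equally likely types, with $x_k=k$. The slope to the left of $x_0$ is taken to be zero.}
\label{fig:shares}
\end{figure}

Without convexity, a share can bend downward away from its peak.
HKT's Section 3.2 has an example with three evenly spaced types and $f=(\frac13,\frac1{12},\frac7{12})$.
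Here $w_0=(1,\frac45,\frac13)$ has a negative kink at $\theta_1$.
Their menu gives the lowest type $x_1$ for sure and the other types $x_2$ with probability $\frac12$.
It is incentive compatible, but $\sum_k c_k=\frac45+\frac13>1$.

\subsection{Recovering the Decomposition}\label{sec:decomposition}

The proof also yields HKT's decomposition of the lowest type's participation probability, on which their uniqueness result rests.
Keeping the slack in the chain \eqref{eq:chain} below gives
\[
P(\theta_0)=\sum_k c_k+\sum_{i=0}^{N-2}\sum_{j\neq i}\lambda_{i,j}\,(U_{i,i}-U_{i,j}).
\]
On a grid with unit spacing, the kinks with $j>i+1$ are zero, and the others in this sum are
\[
\lambda_{i,i+1}=\frac{f(\theta_{i+1})}{F(\theta_{i+1})},
\qquad
\lambda_{i,j}=f(\theta_j)\left(\frac1{F(\theta_{i-1})}-\frac2{F(\theta_i)}+\frac1{F(\theta_{i+1})}\right)\quad(j<i).
\]
These are HKT's two families of multipliers.
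The first is the kink where a share leaves zero, and the second consists of the kinks along its tail.
The remaining kink, at the peak, is attached to no incentive constraint and does not appear among their multipliers.
Including it is what makes the verification unnecessary: the identity they check becomes the statement that the shares sum to one.

\section{Heterogeneous Skills}\label{sec:skills}

The proof depends on the shape of the shares and not on their formula.
It therefore applies to a model with heterogeneous skills, a direction HKT suggest for future work.
Suppose that type $\theta_j$ produces $m(x_k,\theta_j)>0$ units of output in position $x_k$.
Measure both quantities and capacities in output, so that
\[
s_k(a)=D\sum_{j\leq k}f(\theta_j)\,m(x_k,\theta_j)\,a(x_k;\theta_j),
\]
and let $M(x_k)=\sum_{j\leq k}f(\theta_j)\,m(x_k,\theta_j)$.
Agents' preferences are unchanged.

\begin{proposition}\label{prop:skills}
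If $m(\cdot,\theta_j)/M(\cdot)$ is convex on $\{x_j,\dots,x_{N-1}\}$ for every $j$, then both conclusions of Theorem~\ref{thm:main} hold in this model.
\end{proposition}

When $m\equiv1$, the hypothesis is the convexity of $1/F$.

\section{Conclusion}\label{sec:conclusion}

Convexity of $1/F$ means that each type's share of the willing agents bends downward only at his own outside option.
Since the shares sum to one, this is enough for incentive compatibility to keep the averaged lottery within its unit of probability.
When a share bends downward elsewhere, HKT show that screening can help.
It would be interesting to know whether the locations of these kinks determine the form of an optimal menu.

\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{proof}
Let $a$ be feasible, and define $w_j$ and $c_k\geq0$ by \eqref{eq:shares}.
Then $DF(x_k)c_k=s_k(a)\leq g(x_k)$.
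By Section~\ref{sec:common}, the $c_k$ give the required common lottery provided that $\sum_k c_k\leq1$.

Join the values of $w_j$ by line segments, and continue it as a constant to the left of $x_0$.
For $0\leq i\leq N-2$, let $\lambda_{i,j}$ be its slope just right of $\theta_i$ minus its slope just left of $\theta_i$.
Then
\begin{equation}\label{eq:expand}
w_j(x)=w_j(x_0)+\sum_{i=0}^{N-2}\lambda_{i,j}\,(x-\theta_i)^+\qquad\text{for }x\in X,
\end{equation}
since the two sides agree at $x_0$ and have the same slope on every segment.
Moreover:
\begin{itemize}
\item[(i)] $\sum_j\lambda_{i,j}=0$, because $\sum_j w_j\equiv1$.
\item[(ii)] $\lambda_{i,j}\geq0$ for $i\neq j$.
If $i<j$, then $w_j$ is zero up to $\theta_i$ and nonnegative after it.
If $i>j$, then $w_j$ agrees with the convex function $f(\theta_j)/F$ at $x_{i-1},x_i,x_{i+1}$.
\end{itemize}
By (ii) and (IC), $\lambda_{i,j}U_{i,j}\leq\lambda_{i,j}U_{i,i}$ for $i\neq j$, and for $i=j$ the two sides are the same.
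Now multiply \eqref{eq:expand} at $x=x_k$ by $a(x_k;\theta_j)$, and sum over $k$ and $j$.
As $w_0(x_0)=1$ and $w_j(x_0)=0$ for $j>0$,
\begin{equation}\label{eq:chain}
\sum_k c_k-P(\theta_0)
=\sum_{i,j}\lambda_{i,j}U_{i,j}
\leq\sum_i U_{i,i}\sum_j\lambda_{i,j}
=0,
\end{equation}
where the last step is (i).
Hence $\sum_k c_k\leq P(\theta_0)\leq1$, which proves the first claim.

The feasible mechanisms form a compact set containing $a=0$, and $V(\mathbf{s}(a))$ is upper semicontinuous in $a$.
An optimal mechanism therefore exists, and the common lottery that replaces it is also optimal.
\end{proof}

\subsection{Proof of Proposition \ref{prop:skills}}

\begin{proof}
Set $w_j(x)=f(\theta_j)\,m(x,\theta_j)/M(x)$ for $x\geq\theta_j$ and $w_j(x)=0$ otherwise, and let $c_k=\sum_j w_j(x_k)\,a(x_k;\theta_j)$.
Offering $x_k$ to everyone with probability $c_k$ yields output $DM(x_k)c_k=s_k(a)$.
The $w_j$ are nonnegative and sum to one, and each vanishes on the grid below $\theta_j$ and is convex from $\theta_j$ on.
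The proof of \eqref{eq:chain} used no other property of the shares, so $\sum_k c_k\leq1$.
Feasibility and optimality follow as before.
\end{proof}

\end{document}
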